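\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Rigid unit distance graphs with arbitrary girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1991 Maehara found a rigid framework in the plane made of unit bars and containing no triangle. This led to the question of how large the girth of a rigid unit-bar framework can be. Solymosi and White reached girth $12$ with the help of a computer and left the case of arbitrary girth open.

We prove that for every $d\ge 2$ there are infinitesimally rigid unit-bar frameworks in $\R^d$ which are bipartite and have arbitrarily large girth. In the plane our graphs have, up to isometry, only one realisation as a unit distance graph.

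As a consequence, every system of unit distance constraints in the plane can be expressed by a graph of large girth. In particular, recognising unit distance graphs remains complete for the existential theory of the reals under any fixed lower bound on the girth.
\end{abstract}

\section{Introduction}

Deciding whether a structure made of bars and joints holds its shape is one of the oldest problems of geometry. If all the bars have the same length, the obvious way to make the structure rigid is to assemble it from equilateral triangles. It is far less obvious what to do when short cycles are forbidden. A rigid structure needs many bars, and it is a strong restriction on a set of points that many pairs lie at the same distance. The usual sources of such coincidences, lattices and Minkowski sums, come with plenty of short cycles.

Let us fix some terminology. A \emph{realisation} of a finite graph $G$ in $\R^d$ is an injective map $p\colon V(G)\to\R^d$ which sends adjacent vertices to points at distance one.\footnote{Non-adjacent vertices are also allowed to be at distance one. We return to this point in Section~\ref{sec:con}.} The pair $(G,p)$ is then a \emph{unit-bar framework} and $G$ is a \emph{unit distance graph}. A \emph{flex} of a framework is a map $f\colon V(G)\to\R^d$ such that
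\[
\langle f(u)-f(v),\,p(u)-p(v)\rangle=0\qquad\text{for every edge }uv.
\]
A flex is \emph{trivial} if $f=Ap+b$ for a skew-symmetric matrix $A$ and a vector $b$. We call the framework \emph{infinitesimally rigid} if its points affinely span $\R^d$ and all its flexes are trivial. This implies that it is \emph{rigid}, meaning that it admits no continuous deformation other than rigid motions \cite{AR}. The \emph{girth} of a framework is the length of a shortest cycle of $G$.

Maehara \cite{M1} constructed a rigid triangle-free unit-bar framework in the plane in 1991. Maehara and Chinen \cite{MC} found an infinitesimally rigid one, and Maehara and Tokushige \cite{MT} found a rigid triangle-free example in $\R^3$. Maehara asked for infinitesimally rigid examples which are bipartite, and for examples of larger girth, see his survey \cite{M3}. Solymosi and White \cite{SW} gave bipartite examples in every dimension. They also found, by a computer search, planar examples of girth up to $12$, and left open whether the girth can be arbitrarily large. We are not aware of any later improvement. Our first result settles this problem in every dimension.

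\begin{thm}\label{thm:rigid}
For all integers $d\ge2$ and $g\ge3$ there is an infinitesimally rigid unit-bar framework in $\R^d$ which is bipartite and has girth at least $g$.
\end{thm}

Infinitesimal rigidity only rules out realisations close to the given one. In the plane we can rule out all the others as well.

\begin{thm}\label{thm:unique}
For $d=2$, the graph in Theorem~\ref{thm:rigid} can be chosen so that it has exactly one realisation in $\R^2$ up to isometry.
\end{thm}

A closely related topic is the question of what unit distances can express. The classical theorem of Beckman and Quarles \cite{BQ} says that a map of the plane to itself which preserves unit distances is an isometry. Finite versions are due to Maehara \cite{M2} and Tyszka \cite{Ty}. The latter shows that for every algebraic $\alpha>0$ there is a unit distance graph with two vertices which are at distance $\alpha$ in each of its realisations in $\R^2$. On the algorithmic side, Schaefer \cite{Sch} proved that deciding whether a graph is a unit distance graph in $\R^2$ is $\exists\R$-complete, that is, polynomial-time equivalent to the existential theory of the reals. These constructions are built from triangles and rhombi. We show that short cycles add no expressive power.

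\begin{thm}\label{thm:universal}
Fix $g\ge3$. Given a graph $H$, one can construct in linear time a graph $H^*$ of girth at least $g$, with $V(H)\subseteq V(H^*)$, such that the realisations of $H$ in $\R^2$ are exactly the restrictions to $V(H)$ of the realisations of $H^*$ in $\R^2$.
\end{thm}

Combining this with the theorems of Schaefer and Tyszka just quoted immediately gives the following.

\begin{cor}
For every $g\ge3$, deciding whether a graph of girth at least $g$ is a unit distance graph in $\R^2$ is $\exists\R$-complete. Furthermore, for every algebraic $\alpha>0$ there is a unit distance graph of girth at least $g$ with two vertices at distance $\alpha$ in each of its realisations in $\R^2$.
\end{cor}

Unit distance graphs of large girth have been studied extensively in connection with the chromatic number. O'Donnell \cite{OD} constructed $4$-chromatic ones in the plane, Buci\'c and Davies \cite{BD} obtained exponential chromatic number in $\R^d$ with a base independent of the girth, and Tomon \cite{To} recently showed that the girth does not restrict the chromatic number in any dimension $d\ge 2$. As in \cite{BD}, and in the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{NR}, we first build a dense graph which has the desired property with room to spare, and then keep a random set of its edges. For rigidity there are two further difficulties. There is a continuum of maps to exclude, and such a map may misplace only one vertex and so violate only a tiny fraction of the edges. We handle the first by counting zero patterns of polynomials. For the second we show that the number of violated edges grows in proportion to the number of misplaced vertices. Our dense graph is a variant of the lattice construction of Erd\H{o}s \cite{Er}, assembled from copies of a knight's graph. Knight's graphs and lattices with many unit distances were already used by Solymosi and White \cite{SW}.

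In Section~\ref{sec:lattice} we prove that large pieces of one fixed lattice framework are rigid. In Section~\ref{sec:girth} we superimpose many rotated pieces and sparsify the result, which proves Theorems~\ref{thm:rigid} and~\ref{thm:unique}. Theorem~\ref{thm:universal} is deduced in Section~\ref{sec:black}, and Section~\ref{sec:con} contains some remarks and open problems.

\section{A rigid lattice framework}\label{sec:lattice}

Fix $d\ge2$. Let $\Sigma\subseteq\Z^d$ consist of all vectors obtained from $(1,2,2,\ldots,2)$ by permuting coordinates and changing signs. They all have length $\lambda:=\sqrt{4d-3}$, and for $d=2$ they are the eight moves of a knight. We will work with bars of length $\lambda$ and rescale at the end.

\begin{lem}\label{lem:sigma}
The set $\Sigma$ has the following properties.
\begin{enumerate}
\item[(i)] For every hyperplane $\Pi$ through the origin, $\Sigma\setminus\Pi$ generates the group $\Z^d$.
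\item[(ii)] No non-zero quadratic form vanishes on $\Sigma$.
\item[(iii)] If $x\in\R^d$ and $|x|$ is large enough in terms of $d$, then the vectors $a\in\Sigma$ with $|x+a|<|x|$ span $\R^d$, and there are at least three of them.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Pi=h^\perp$ with $h\neq0$, and let $\Lambda$ be the group generated by $\Sigma\setminus\Pi$. For an index $i$, consider the vectors $\pm e_i+2y\in\Sigma$, where $y_i=0$ and all other coordinates of $y$ are $\pm1$. They span $\R^d$, so at least one of them lies outside $\Pi$ and hence in $\Lambda$.

Call $i$ \emph{free} if $2|\langle h,y\rangle|\ne|h_i|$ for some such $y$. In this case both $e_i+2y$ and $-e_i+2y$ lie outside $\Pi$, so $2e_i\in\Lambda$. If $i$ is not free, then $|\langle h,y\rangle|$ does not depend on $y$, so $h_j\ne0$ for at most one $j\ne i$. Since $h\neq0$, there is exactly one such $j$, and $|h_i|=2|h_j|$. Hence at most one index is not free. If $i$ is that index, then all the corresponding vectors $2y$ lie in $\Lambda$, and so $e_i\in\Lambda$ by the first paragraph. In either case $2\Z^d\subseteq\Lambda$, and now the first paragraph gives $e_i\in\Lambda$ for every $i$.

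(ii) Suppose $q(x)=\sum_{i,j}q_{ij}x_ix_j$, with $q_{ij}=q_{ji}$, vanishes on $\Sigma$. For $i\ne j$, averaging $q(a)\operatorname{sign}(a_ia_j)$ over all sign changes of a vector $a\in\Sigma$ gives $q_{ij}=0$. Then $4\sum_jq_{jj}=3q_{ii}$ for every $i$. Summing over $i$ gives $\sum_j q_{jj}=0$, and so $q=0$.

(iii) Let $e$ be a unit vector. By (i), and since $\Sigma=-\Sigma$, the vectors $a\in\Sigma$ with $\langle a,e\rangle<0$ span $\R^d$. There are at least three of them even when $d=2$, as at most two of the eight knight's moves are orthogonal to $e$. By compactness of the sphere there is $c>0$ such that, for every $e$, both statements hold for the vectors with $\langle a,e\rangle\le-c$. Taking $e=x/|x|$, these vectors satisfy $|x+a|^2\le|x|^2-2c|x|+\lambda^2<|x|^2$ once $|x|$ is large.
\end{proof}

We will repeatedly use the \emph{rhombus rule}: if $P_1,P_2,P_3,P_4$ are distinct points in the plane and the four sides of the quadrilateral $P_1P_2P_3P_4$ have equal length, then $P_1+P_3=P_2+P_4$. Indeed, $P_2$ and $P_4$ are the two common points of two circles of equal radius centred at $P_1$ and $P_3$.

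For a closed ball $B\subseteq\R^d$, let $K(B)$ be the framework on $\Z^d\cap B$ in which two points are joined when their difference lies in $\Sigma$.

\begin{prop}\label{prop:local}
There is $R_0=R_0(d)$ such that the following hold for every ball $B$ of radius $R\ge R_0$.
\begin{enumerate}
\item[(a)] Every flex of $K(B)$ is trivial.
\item[(b)] If $d=2$, every injective map $f\colon\Z^2\cap B\to\R^2$ which preserves the lengths of the edges of $K(B)$ is the restriction of an isometry.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be the axis-parallel cube of side $R/\sqrt d$ concentric with $B$. All its points are at distance at least $R/2$ from the boundary of $B$. In both parts we first prove the claim on $Q$. For $a\in\Z^d$ write $\Delta_af(x)=f(x+a)-f(x)$. We view $\Delta_a$ as an element of the ring $\CC[\Z^d]$ of Laurent polynomials in the coordinate shifts.

Let $f$ be a flex, so that $\Delta_a\langle f,a\rangle=0$ for every $a\in\Sigma$, wherever this is defined. If $a_1,\ldots,a_d\in\Sigma$ form a basis of $\R^d$, then $\Delta_{a_1}\cdots\Delta_{a_d}f$ is orthogonal to each $a_j$, and so it vanishes wherever it is defined. Let $I$ be the ideal of $\CC[\Z^d]$ generated by all these products. A common zero of $I$ is a homomorphism $\chi\colon\Z^d\to\CC^\times$ for which $\{a\in\Sigma:\chi(a)\ne1\}$ contains no basis, and hence lies in a hyperplane. By Lemma~\ref{lem:sigma}(i), $\chi$ is trivial. The Nullstellensatz now gives $k=k(d)$ such that $\Delta_{e_i}^k\in I$ for all $i$.

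Fix an expression for each $\Delta_{e_i}^k$ in terms of the generators. These expressions involve only finitely many shifts, so for large $R$ we have $\Delta_{e_i}^kf=0$ on $\Z^d\cap Q$ for every $i$. Thus $f$ agrees on $\Z^d\cap Q$ with a polynomial map $\varphi$ of degree less than $k$ in each variable. For $a\in\Sigma$ the polynomial $\Delta_a\langle\varphi,a\rangle$ vanishes on a large grid, so it vanishes identically. Hence $\langle\varphi,a\rangle$ is periodic, and therefore constant, on every line with direction $a$. This says that the Jacobian matrix satisfies $a^{T}\varphi'(x)a=0$ for all $x\in\R^d$ and $a\in\Sigma$. By Lemma~\ref{lem:sigma}(ii), $\varphi'(x)$ is skew-symmetric for all $x$. Then $\partial_i\partial_j\varphi_l$ is symmetric in $i,j$ and antisymmetric in $j,l$, so it is zero. Therefore $\varphi$ is a trivial flex.

Subtracting $\varphi$, we may assume that $f$ vanishes on $\Z^d\cap Q$. Consider the remaining points $x\in\Z^d\cap B$ in order of increasing distance from the centre. This distance is at least $R/(2\sqrt d)$, so by Lemma~\ref{lem:sigma}(iii) we already know that $f(x+a)=0$ for a spanning set of vectors $a\in\Sigma$. For these, $\langle f(x),a\rangle=0$, and so $f(x)=0$. This proves (a).

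Now let $f$ be as in (b). By the rhombus rule, $\Delta_b\Delta_af=0$ wherever it is defined, for all $a,b\in\Sigma$ with $b\ne\pm a$. By Lemma~\ref{lem:sigma}(i), both $e_1$ and $e_2$ are sums of boundedly many vectors of $\Sigma\setminus\{\pm a\}$. So for large $R$, each $\Delta_af$ is constant on the lattice points of the axis-parallel square of side $R$ concentric with $B$. Each $\Delta_{e_i}f$ is a sum of boundedly many bounded translates of such functions, and hence is constant on $\Z^2\cap Q$. Thus $f$ agrees there with an affine map $\tau(x)=Ax+v$. Since $|Aa|^2=|a|^2$ for all $a\in\Sigma$, Lemma~\ref{lem:sigma}(ii) shows that $\tau$ is an isometry.

Consider the remaining points $x$ in the same order as before. By Lemma~\ref{lem:sigma}(iii), $x$ has three neighbours on which $f=\tau$. Their images are three distinct points at distance $\lambda$ from both $f(x)$ and $\tau(x)$. Two different circles share at most two points, so $f(x)=\tau(x)$.
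\end{proof}

\section{Increasing the girth}\label{sec:girth}

In this section we prove Theorems~\ref{thm:rigid} and~\ref{thm:unique}. We begin by describing the dense graph.

Let $r=5g+3$ and fix distinct primes $p_1,\ldots,p_r>5$ congruent to $1$ modulo $4$. Write $p_l=\pi_l\overline{\pi}_l$ with $\pi_l$ a Gaussian prime. Fix $R\ge\max\{R_0,\,2dp_1,\ldots,2dp_r\}$. All constants below, including implicit ones, depend only on $d$ and $g$. Let $J$ be a large integer, put $m=(p_1\cdots p_r)^J$, and let
\[
S=\Big\{\prod_{l=1}^r\pi_l^{\,j_l}\,\overline{\pi}_l^{\,J-j_l}\;:\;0\le j_1,\ldots,j_r\le J\Big\}.
\]
This is a set of $D:=(J+1)^r$ Gaussian integers of absolute value $\sqrt m$. We call $j_1,\ldots,j_r$ the \emph{exponents} of the corresponding element.

Identify $\R^d$ with $\CC\times\R^{d-2}$, and $\Z^d$ with $\Z[i]\times\Z^{d-2}$. For $s\in S$, let $\rho_s$ be the rotation $(z,y)\mapsto(sz/\sqrt m,\,y)$. Each $\rho_s(\Z^d)$ is a sublattice of index $m$ in
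\[
L=\{(z/\sqrt m,\,y):z\in\Z[i],\ y\in\Z^{d-2}\}.
\]
Let $\Gamma$ be the graph with vertex set $V=\{x\in L:|x|\le R\}$ in which two points are adjacent if their difference is $\rho_s(a)$ for some $s\in S$ and $a\in\Sigma$. All its edges have length $\lambda$. The complex coordinate of a vector of $\Sigma$ has norm $5$ or $8$, which is coprime to $m$. So by unique factorisation the $D|\Sigma|$ vectors $\rho_s(a)$ are distinct. Every $s\in S$ is congruent to $1$ modulo $1+i$, and every $a\in\Sigma$ has odd coordinate sum. Hence the parity of $\operatorname{Re}z+\operatorname{Im}z+\sum_jy_j$ changes along every edge, and $\Gamma$ is bipartite.

For $s\in S$ and $z\in\Z[i]$, the \emph{piece} $P(z,s)$ is the subgraph of $\Gamma$ with vertex set
\[
\big((z/\sqrt m,0)+\rho_s(\Z^d)\big)\cap V
\]
and with those edges whose direction lies in $\rho_s(\Sigma)$. It depends only on $s$ and on $z$ modulo $s$, so there are $Dm$ pieces. Every vertex lies in exactly $D$ pieces and every edge in exactly one. Each piece is congruent to $K(B)$ for some ball $B$ of radius $R$. In particular it has at most $(2R+1)^d$ vertices, and $n:=|V|\le(2R+1)^dm=e^{O(J)}$.

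We treat the following two settings together.
\begin{enumerate}
\item[(A)] Every map $f\colon V\to\R^d$ is \emph{admissible}. It \emph{violates} the edge $xy$ if $\langle f(x)-f(y),x-y\rangle\ne0$. The \emph{trivial} maps are $x\mapsto Ax+b$ with $A$ skew-symmetric.
\item[(B)] Here $d=2$. The injective maps $f\colon V\to\R^2$ are \emph{admissible}. A map \emph{violates} the edge $xy$ if $|f(x)-f(y)|^2\ne\lambda^2$. The \emph{trivial} maps are the isometries.
\end{enumerate}
In both settings trivial maps are affine and violate no edge. We write $F(f)$ for the set of edges of $\Gamma$ violated by $f$.

The next lemma is the main step. It is a local testability statement of the kind introduced by Blum, Luby and Rubinfeld \cite{BLR}, and we prove it by a canonical path argument as in Jerrum and Sinclair \cite{JS}. What matters is that the loss $J^2$ is far smaller than $D=(J+1)^r$.

\begin{lem}\label{lem:test}
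There is a constant $C$ such that, in either setting, every admissible map $f$ differs from some trivial map on at most $CJ^2|F(f)|/D$ vertices.
\end{lem}

\begin{proof}
Call a piece \emph{good} if it contains no edge of $F=F(f)$, and \emph{bad} otherwise. There are at most $|F|$ bad pieces. By Proposition~\ref{prop:local}, $f$ agrees on each good piece with a trivial map. This map is unique, since the piece affinely spans $\R^d$, and we call it the \emph{label} of the piece.

Suppose that $s'$ is obtained from $s$ by changing the exponent $j_l$ by one. Then $s$ and $s'$ both divide $p_ls$, so $P(z,s)$ and $P(z,s')$ both contain all points of $V$ in $(z/\sqrt m,0)+\rho_s(p_l\Z^d)$. As $R\ge2dp_l$, there are $d+1$ affinely independent such points. Therefore
\begin{equation}\label{eq:glue}
\text{if $P(z,s)$ and $P(z,s')$ are both good, then they have the same label.}
\end{equation}

Now choose $z,z'\in\Z[i]/(m)$ and $s,s'\in S$ independently and uniformly. Then $P(z,s)$ and $P(z',s')$ are independent uniformly random pieces, and we will join them by a chain of steps as in \eqref{eq:glue}. Let $j_l$ and $j'_l$ be the exponents of $s$ and $s'$. By the Chinese remainder theorem, an element of $\Z[i]/(m)$ is the same as a list of $2r$ residues modulo
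\[
\pi_1^J,\ \overline{\pi}_1^J,\ \ldots,\ \pi_r^J,\ \overline{\pi}_r^J.
\]
For $0\le k\le 2r$, let $z_k$ take its first $k$ residues from $z'$ and the rest from $z$. For $1\le l\le r$ and $0\le h\le J$, let $s_{l,h}\in S$ have exponents $j'_1,\ldots,j'_{l-1},h,j_{l+1},\ldots,j_r$.

The chain has $r$ stages, and stage $l$ starts at $P(z_{2l-2},s_{l,j_l})$. First we lower the $l$th exponent, one step at a time, to $0$. Since $\pi_l$ does not divide $s_{l,0}$, replacing $z_{2l-2}$ by $z_{2l-1}$ now does not change the piece. Next we raise the $l$th exponent to $J$. Since $\overline{\pi}_l$ does not divide $s_{l,J}$, we may replace $z_{2l-1}$ by $z_{2l}$. Finally we lower the $l$th exponent to $j'_l$. Taken together, the stages lead from $P(z,s)$ to $P(z',s')$.

Every piece in the chain is one of the $3r(J+1)$ random pieces $P(z_k,s_{l,h})$ with $k\in\{2l-2,2l-1,2l\}$. For fixed $k,l,h$, this piece is uniformly distributed over a set of $Dm/(J+1)$ pieces, so it is bad with probability at most $(J+1)|F|/(Dm)$. By \eqref{eq:glue}, two independent random pieces are therefore both good and have the same label with probability at least
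\[
1-\frac{3r(J+1)^2|F|}{Dm}.
\]
By averaging over the first piece, there is a trivial map $\tau$ such that all but at most $3r(J+1)^2|F|$ pieces are good with label $\tau$. (If the displayed bound is not positive, any $\tau$ will do.) If $f(x)\ne\tau(x)$, then all $D$ pieces containing $x$ are among the exceptions. So the number of such $x$ is at most $3r(2R+1)^d(J+1)^2|F|/D$.
\end{proof}

To count the sets $F(f)$ we use the following bound. The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there.

\begin{thm}[R\'onyai, Babai and Ganapathy \cite{RBG}]\label{thm:rbg}
A list of polynomials in $N$ variables over a field, whose degrees sum to $M$, has at most $\binom{M+N}{N}\le(M+1)^N$ zero patterns.
\end{thm}

We are now ready to remove the short cycles.

\begin{prop}\label{prop:sparse}
For large $J$, the graph $\Gamma$ has a spanning subgraph $G$ of girth at least $g$ and maximum degree at most $3J^4$ with the following property. In setting (A), and also in setting (B) if $d=2$, every admissible map which violates no edge of $G$ is the restriction of a trivial map.
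\end{prop}

\begin{proof}
For each admissible $f$ fix a trivial map as in Lemma~\ref{lem:test}, and let $W(f)$ be the set of vertices on which the two differ. For $w\ge1$, let $\mathcal F_w$ be the family of all sets $F(f)$ with $|W(f)|=w$, arising in either setting. It suffices to find $G$ containing an edge of every member of every $\mathcal F_w$.

Each $F\in\mathcal F_w$ has $|F|\ge wD/(CJ^2)$ by Lemma~\ref{lem:test}. Since trivial maps violate no edge, there is also a set of $w$ vertices which meets all edges of $F$. Let us bound $|\mathcal F_w|$. There are at most $n^w$ choices for $W(f)$. Once it is fixed, the values of $f$ are linear functions of $dw+d(d+1)$ real parameters, namely the values on $W(f)$ and the coefficients of an affine map. The set $F(f)$ is determined by the zero pattern of at most $n^2$ polynomials of degree at most two in these parameters. By Theorem~\ref{thm:rbg},
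\begin{equation}\label{eq:count}
|\mathcal F_w|\le2n^w(2n^2+1)^{dw+d(d+1)}=e^{O(Jw)}.
\end{equation}

Starting from the empty graph on $V$, we run $t=J^4$ rounds of the following process. In each round, every vertex $x$ in turn picks $s\in S$ and $a\in\Sigma$ uniformly and independently, and \emph{proposes} to $y=x+\rho_s(a)$. We add the edge $xy$ if $y\in V$ and the current graph has no path of length less than $g$ from $x$ to $y$. The final graph $G$ clearly has girth at least $g$.

Each vertex makes $t$ proposals. The number it receives is a sum of independent indicators with mean at most $t$, so by Chernoff's inequality it exceeds $2t$ with probability at most $e^{-t/3}$. As $n=e^{O(J)}$, the maximum degree of $G$ is at most $3t$ with probability $1-o(1)$ as $J\to\infty$. While the maximum degree is at most $3t$, the number of vertices at distance less than $g$ from a given vertex is at most
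\begin{equation}\label{eq:ball}
(3t)^g\le J^{5g}\le D/J^3.
\end{equation}

Fix $F\in\mathcal F_w$ and a set $W$ of $w$ vertices meeting all its edges. Write $\deg_F(x)$ for the number of edges of $F$ at $x$. Suppose that it is the turn of $x\in W$ and that the current maximum degree is at most $3t$. Whatever the history, by \eqref{eq:ball} this turn adds an edge of $F$ with probability at least
\[
q_x:=\frac{\max\{0,\ \deg_F(x)-D/J^3\}}{D|\Sigma|}.
\]
Since $\sum_{x\in W}\deg_F(x)\ge|F|\ge wD/(CJ^2)$, we have $\sum_{x\in W}q_x\ge w/(2C|\Sigma|J^2)$ for $J\ge2C$. Hence the probability that $G$ has maximum degree at most $3t$ and contains no edge of $F$ is at most
\[
\prod_{x\in W}(1-q_x)^t\le\exp\Big(-\frac{J^2w}{2C|\Sigma|}\Big).
\]
By \eqref{eq:count}, the sum of these bounds over all $w\ge1$ and $F\in\mathcal F_w$ is $o(1)$. So $G$ has all the required properties with probability $1-o(1)$.
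\end{proof}

Place each vertex $x$ of $G$ at $p(x)=x/\lambda$. This gives a bipartite unit-bar framework of girth at least $g$ whose points affinely span $\R^d$. By setting (A) it is infinitesimally rigid, which proves Theorem~\ref{thm:rigid}. If $d=2$, then by setting (B) every realisation of $G$ is the composition of $p$ with an isometry, which proves Theorem~\ref{thm:unique}.

\section{A black-box reduction}\label{sec:black}

To prove Theorem~\ref{thm:universal}, we replace each edge of $H$ by a graph of large girth which forces its two terminals to be at distance one. A rigid graph would not do, since its vertices might be forced to land on other vertices. We therefore use two rigid bodies which turn together.

\begin{lem}\label{lem:gadget}
For every $g\ge3$ there is a graph $T$ of girth at least $g$, with two vertices $u,u'$ at graph distance at least $g$, such that the following hold.
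\begin{enumerate}
\item[(i)] Every realisation $f$ of $T$ in $\R^2$ has $|f(u)-f(u')|=1$.
\item[(ii)] Let $P,P'\in\R^2$ be at distance one and let $Z\subseteq\R^2$ be finite. Then $T$ has a realisation which sends $u$ to $P$, sends $u'$ to $P'$, and sends no other vertex into $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the planar framework $(G,p)$ from Section~\ref{sec:girth}, and let $v_2$ be the origin. It has $8D$ neighbours in $\Gamma$. By \eqref{eq:ball} we can greedily choose three of them, $v_1,v_3$ and $u$, so that $v_3\ne-v_1$ and the four vertices $u,v_1,v_2,v_3$ are pairwise at distance at least $g$ in $G$. Then $p(v_1),p(v_2),p(v_3)$ are not collinear, and
\[
|p(v_1)-p(v_2)|=|p(v_2)-p(v_3)|=1.
\]
Let $G'$ be a disjoint copy of $G$, in which $x'$ denotes the copy of $x$. Let $T$ consist of $G$, $G'$ and the three edges $v_1v_1'$, $v_2v_2'$, $v_3v_3'$. A cycle using one of these edges contains a path in $G$ between two of $v_1,v_2,v_3$. A path from $u$ to $u'$ contains a path in $G$ from $u$ to one of them. This gives the claims about girth and distance.

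Let $f$ be a realisation of $T$. By Theorem~\ref{thm:unique} there are isometries $\alpha,\alpha'$ with $f(x)=\alpha(p(x))$ and $f(x')=\alpha'(p(x))$ for all $x\in V(G)$. So the rhombus rule applies to the images of $v_1,v_2,v_2',v_1'$ and to those of $v_2,v_3,v_3',v_2'$. It shows that the unit vector $e=f(v_j')-f(v_j)$ does not depend on $j$. The affine maps $\alpha'$ and $\alpha+e$ agree on three non-collinear points, and hence everywhere. Thus $f(u')-f(u)=e$, proving (i).

For (ii), identify the plane with $\CC$. For a complex number $\zeta$ with $|\zeta|=1$, put
\[
f(x)=P+\zeta\,(p(x)-p(u)),\qquad f(x')=P'+\zeta\,(p(x)-p(u)).
\]
All edges of $T$ get length one, and $f$ is injective on each of $G$ and $G'$. A coincidence $f(x)=f(y')$ means that $\zeta(p(x)-p(y))=P'-P\neq0$, which holds for at most one $\zeta$. A vertex other than $u,u'$ lands on a given point of $Z$ for at most one $\zeta$. So all but finitely many $\zeta$ give the desired realisation.
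\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Obtain $H^*$ from $H$ by replacing each edge with its own copy of $T$, identifying $u$ and $u'$ with the ends of that edge. A cycle of $H^*$ either lies in one copy of $T$ or contains a path between the two terminals of some copy. So $H^*$ has girth at least $g$. By Lemma~\ref{lem:gadget}(i), every realisation of $H^*$ restricts to one of $H$. Conversely, given a realisation of $H$, we place the copies of $T$ one at a time using Lemma~\ref{lem:gadget}(ii), taking for $Z$ the set of all points used so far.
\end{proof}

\section{Concluding remarks}\label{sec:con}

We have shown that large girth is no obstacle to the rigidity of unit-bar frameworks in any dimension, and that in the plane it does not limit what unit distances can express.

For fixed $d$, the constants in Section~\ref{sec:girth} are polynomial in $g$ if one uses the smallest available primes. So $J$ can be taken polynomial in $g$, and our frameworks have $\exp(g^{O(1)})$ vertices. On the other hand, an infinitesimally rigid framework on $n$ vertices has at least $dn-\binom{d+1}{2}$ edges, so girth $g$ forces $n\ge\exp(\Omega(g))$. It would be interesting to know whether $\exp(O(g))$ vertices suffice.

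Our realisations are not faithful, since the edges of $\Gamma$ which we discard still join points at distance one. Tomon's theorem \cite{To} on the chromatic number does hold for faithful realisations, and we do not know whether Theorems~\ref{thm:rigid}, \ref{thm:unique} and~\ref{thm:universal} do.

Finally, it is natural to ask for versions of Theorems~\ref{thm:unique} and~\ref{thm:universal} in $\R^d$ for $d\ge3$, where the rhombus rule fails. For $d\ge4$ the graphs would have to be quite different from ours. Every bipartite graph can then be realised by placing its two sides arbitrarily on two concentric circles of radius $1/\sqrt2$ in orthogonal planes.

\end{document}
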